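\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=17cm,top=2.5cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
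\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\X}{\mathcal X}
\newcommand{\Ag}{\mathcal A_g}

\title{Divisors of Square Zero on Abelian Varieties with Few Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C25; Secondary 14C15, 14K10, 14D07}
\keywords{Abelian varieties, Chow groups, rational equivalence, heights, Betti map}

\begin{document}

\begin{abstract}
Voisin proved that a divisor class of square zero in the Chow ring of a very
general abelian variety of dimension $g\geq4$ is torsion. Such a variety has
$g(g+1)/2$ moduli. We show that three moduli suffice, in every dimension
$g\geq4$. More generally, we exclude definite quadratic relations among
algebraically trivial divisors on a simple abelian variety, under a condition
on the codimension of the locus where it degenerates or its Picard number
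jumps. The proof determines the shape of the relation on a whole family and
derives a contradiction from the positivity of heights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$. Products of two or more
classes in $\Pic^0(A)$ are invisible to cohomology and, up to torsion, to the
Abel--Jacobi map. Any product of $g+1$ of them vanishes for dimension reasons.
Under the Fourier transform of Beauville~\cite{Beauville}, this corresponds to
the nilpotence theorem of Bloch~\cite{BlochAb} for the Pontryagin product. It
is much harder to decide when a shorter product is rationally equivalent to
zero.

The first case is the equation $D^2=0$ in $\CH^2(A)_\Q$. Torsion classes solve
it, and so do the classes parametrized by a suitable translate of a
hyperelliptic curve in $\Pic^0(A)$. Pirola~\cite{Pirola} showed that there are
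no such curves when $A$ is very general and $g\geq3$.
Voisin~\cite{VoisinGon} proved that the set of solutions is then countable. For
further work on positive-dimensional families of rationally equivalent
zero-cycles, see Martin~\cite{Martin} and Colombo, Martin, Naranjo and
Pirola~\cite{CMNP}. Isolated solutions were treated only recently.
Voisin~\cite[Theorem~1.2(i)]{VoisinPirola} proved that $A$ has the property
\begin{equation}\label{eq:V}\tag{V}
 D\in\Pic^0(A),\quad D^2=0\ \text{ in }\CH^2(A)_\Q
 \quad\Longrightarrow\quad D\text{ is torsion}
\end{equation}
when it is very general of dimension $g\geq4$. Her proof uses infinitesimal
invariants over the whole moduli space.

The \emph{number of moduli} of $A$ is the least transcendence degree over $\Q$
of a field of definition of $A$. For a very general $A$ it is $g(g+1)/2$. When
it is zero, the conjectures of Bloch and Beilinson~\cite{Beilinson} predict
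that $D^2=0$ for every $D\in\Pic^0(A)$ defined over $\Qb$, so
that~\eqref{eq:V} fails. This raises the problem of how many moduli are needed
for~\eqref{eq:V}, and in particular whether a number independent of $g$
suffices. Schoen~\cite{Schoen} and Green, Griffiths and Paranjape~\cite{GGP}
constructed nonzero cycles in Albanese kernels over fields of transcendence
degree one. Property~\eqref{eq:V} is a statement about all divisors at once,
over all extensions of the field of definition.

We replace the hypothesis that $A$ is very general by a geometric condition.
Since~\eqref{eq:V} is invariant under isogeny, we assume that $A$ is
principally polarized. Let $\Ag$ be the moduli space over $\Qb$ of principally
polarized abelian varieties with symplectic level-three structure, and let
$\Ag^*$ be its Satake compactification. Choose a level structure on $A$, and
let $Z\subset\Ag^*$ be the smallest closed subvariety defined over $\Qb$ that
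contains the point $[A]$. Its dimension is the number of moduli of $A$. Writing
$\rho$ for the Picard number, we define the \emph{exceptional set} by
\[
 Z^{\mathrm{exc}}=(Z\setminus\Ag)(\C)\ \cup\
 \{z\in(Z\cap\Ag)(\C):\rho(A_z)>\rho(A)\}.
\]
Let $\sigma(A)$ be the least codimension in $Z_\C$ of a closed irreducible
subvariety contained in $Z^{\mathrm{exc}}$. If $Z^{\mathrm{exc}}$ is empty, put
$\sigma(A)=\dim Z+1$.

\medskip
\noindent\textbf{Theorem A.}
Let $A$ be a simple principally polarized complex abelian variety of
dimension~$g$.
\begin{enumerate}
\item Suppose that $g\geq r+1$ and $\sigma(A)\geq r+2$. If
$D_1,\dots,D_r\in\Pic^0(A)$ satisfy
\[
 a_1D_1^2+\dots+a_rD_r^2=0\ \ \text{in }\CH^2(A)_\Q
\]
with positive rational numbers $a_i$, then every $D_i$ is torsion.
\item Suppose that $g\geq3$, $\rho(A)=1$ and $\sigma(A)\geq4$. If
$D_1,D_2\in\Pic^0(A)$ satisfy $D_1D_2=0$ in $\CH^2(A)_\Q$, then $D_1$ or $D_2$
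is torsion.
\end{enumerate}
\medskip

A very general $A$ has $\sigma(A)\geq g-1$, so the case $r=1$ recovers
Voisin's theorem. In that case the bound $\sigma(A)\geq3$ cannot be lowered,
as the bitangents of a plane quartic show (Example~\ref{ex:bitangent}). The
second result says that $\sigma(A)$ can be as large as the number of moduli.

\medskip
\noindent\textbf{Theorem B.}
For $1\leq e\leq g-1$ there is a principally polarized complex abelian variety
$A$ of dimension $g$, with exactly $e$ moduli, such that $\rho(A)=1$ and
$\sigma(A)\geq e$.
\medskip

Together the two theorems give a bound that does not depend on the dimension.

\medskip
\noindent\textbf{Corollary C.}
There are complex abelian varieties of dimension $g$ and Picard number one
\begin{enumerate}
\item with three moduli, satisfying~\eqref{eq:V}, for every $g\geq4$;
\item with four moduli, on which the product of any two non-torsion classes of
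$\Pic^0$ is nonzero in $\CH^2_\Q$, for every $g\geq5$;
\item with $k+1$ moduli, on which every effective zero-cycle rationally
equivalent to $k[0]$ is supported on torsion points, for every $k\geq2$ and
$g\geq k+2$.
\end{enumerate}
\medskip

We do not determine the exact minimum in (1). The cases of one and two moduli
remain open.

The proof of Theorem~A begins by spreading the relation over a base, in the
manner of Bloch and Srinivas~\cite{BlochSrinivas}. On the total space the
relation holds up to an error supported over divisors of the base. The usual
next step is to discard these divisors. We keep them and compute the error,
which lets us integrate over complete subvarieties of the base. The resulting
identity among heights contradicts a theorem of Gao~\cite{Gao} on the rank of
the Betti map. No infinitesimal invariant of the cycle is used. Over a general
threefold in $\Ag$, the invariant of $D^2$ studied in~\cite{VoisinPirola} is in
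fact always zero (Remark~\ref{rem:inf}).

Section~2 collects the facts on abelian schemes that we need and proves an
integration formula for quadratic expressions in divisors. Section~3 computes
the error term and proves Theorem~A. In Section~4 we prove Theorem~B by
counting jets of curves, deduce Corollary~C, and discuss the threefold case.
Section~5 describes the limits of the method.

\section{Abelian schemes, heights and Betti forms}

In this section $S$ is a smooth connected quasi-projective complex variety and
$\pi\colon\X\to S$ is a principally polarized abelian scheme of relative
dimension $g$. Our references are \cite{Mumford} and
\cite[Chapter~I]{FaltingsChai}.

\subsection{Divisors on an abelian scheme}\label{subsec:div}
A divisor class on $\X$ is \emph{rigidified} if its restriction to the zero
section vanishes. There is a decomposition
\begin{equation}\label{eq:pic}
 \Pic(\X)_\Q=\pi^*\Pic(S)_\Q\oplus P_1(\X)\oplus P_2(\X),
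\end{equation}
in which $[n]^*$ acts on the three summands by $1$, $n$ and $n^2$. Here
$P_1(\X)$ consists of the rigidified classes that are algebraically trivial on
the fibers, and $P_2(\X)$ of the rigidified symmetric classes. A class that is
algebraically trivial on one fiber is so on all fibers. Hence
\begin{equation}\label{eq:inj}
 P_2(\X)\longrightarrow\NS(\X_s)_\Q\ \text{ is injective for every }s\in S(\C).
\end{equation}

The polarization identifies $P_2(\X)$ with the space $N$ of Rosati-symmetric
elements of $\End(\X/S)_\Q$. We write $\theta_u$ for the class attached to
$u\in N_\R$, and put $\theta=\theta_1$. Fix a fiber $\X_s$. The elements of
$N_\R$ act faithfully on $\Lie(\X_s)\simeq\C^g$, and they are self-adjoint for
the Hermitian form $\langle\ ,\ \rangle$ of the polarization. Traces,
determinants and positivity refer to this action. The space $N_\R$ is closed
under real polynomials in one element, so it contains the spectral projectors
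of its elements. On each fiber, $\theta_u^g=g!\det u$.

For a section $\nu$ of $\X$, let $t_\nu$ be the translation by $\nu$, and let
$D(\nu)\in P_1(\X)$ be the class attached to $\nu$ by the polarization. It is
linear in $\nu$, while $\nu^*\theta_u$ is quadratic in $\nu$. We extend both
to $\X(S)\otimes\Q$. For $u\in N$ we have
\begin{equation}\label{eq:translate}
 t_\nu^*\theta_u=\theta_u+D(u\nu)+\pi^*\nu^*\theta_u,
\end{equation}
because the two sides agree on the generic fiber and on the zero section. We
call $\nu^*\theta$ the \emph{height} of $\nu$.

\begin{lemma}\label{lem:nef}
If $T\subset S$ is a projective subvariety and $w\in N_\R$ is positive
semidefinite, then $\nu^*\theta_w$ is nef on $T$ for every section $\nu$.
\end{lemma}

\begin{proof}
By continuity we may assume that $w$ is rational and positive definite. Then
$\theta_w+\pi^*H$ is ample on $\X_T$ for some ample class $H$ on $T$. Pulling
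back by the finite map $[n]$ shows that $\theta_w+n^{-2}\pi^*H$ is ample for
all $n\geq1$. Thus $\theta_w$ is nef on $\X_T$.
\end{proof}

\subsection{Integration along the fibers}
We now work in cohomology with complex coefficients. Classes of positive degree
are nilpotent, so all power series below are finite sums. Since
$\pi_*[n]^*=n^{2g}\pi_*$, a class on which $[n]^*$ acts by $n^j$ has zero
pushforward unless $j=2g$. In particular,
\begin{equation}\label{eq:det}
 \pi_*\exp(\theta_u)=\det u\qquad\text{for }u\in N_\R.
\end{equation}
The first formula of the next lemma is the relative form of the computation of
the Fourier transform of $\exp(\theta)$ in~\cite{Beauville}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item For a section $\nu$, a positive definite $u\in N$ and $x\in\R$,
\[
 \pi_*\exp\bigl(\theta_u+xD(\nu)\bigr)
 =\det u\cdot\exp\bigl(-x^2\,\nu^*\theta_{u^{-1}}\bigr).
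\]
\item Let $\nu_1,\dots,\nu_r$ be sections and put $D_i=D(\nu_i)$. Define the
symmetric matrix $h=(h_{ij})$ with entries in $H^2(S;\Q)$ by
$(\sum x_i\nu_i)^*\theta=\sum h_{ij}x_ix_j$. For every real symmetric matrix
$M=(m_{ij})$ of size $r$,
\[
 \pi_*\exp\Bigl(\theta+\sum_{i,j}m_{ij}D_iD_j\Bigr)=\det(1+4Mh)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a section $\mu$ we have $\pi_*t_\mu^*=\pi_*$. By~\eqref{eq:translate}
and~\eqref{eq:det},
\[
 \pi_*\exp\bigl(\theta_u+D(u\mu)\bigr)=\det u\cdot\exp(-\mu^*\theta_u).
\]
Take $\mu=xu^{-1}\nu$, where $x$ is a sufficiently divisible integer. The
pullback of $\theta_u$ by $u^{-1}$ is $\theta_{u^{-1}}$, so (1) holds for these
values of $x$. It holds for all $x$ because both sides are polynomials in $x$.

In the same way,
\[
 \pi_*\exp\Bigl(\theta+\sum x_iD_i\Bigr)=\exp\Bigl(-\sum h_{ij}x_ix_j\Bigr)
 \qquad\text{for }x\in\R^r.
\]
Suppose that $M$ is positive definite, and average over the centered Gaussian
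measure on $\R^r$ with covariance matrix $2M$. The average of
$\exp(\sum x_iD_i)$ is $\exp(\sum m_{ij}D_iD_j)$, and that of
$\exp(-\sum h_{ij}x_ix_j)$ is $\det(1+4Mh)^{-1/2}$. These are identities of
formal power series in the $D_i$ and the $h_{ij}$. This proves (2) for positive
definite $M$. Both sides are polynomial in $M$, so (2) holds in general.
\end{proof}

\subsection{The Betti form}
Over a simply connected open subset of $S$, a basis of the period lattice
identifies every fiber with $(\R/\mathbb Z)^{2g}$. A section $\nu$ thereby
defines a real analytic map $b_\nu$ from this open set to
$(\R/\mathbb Z)^{2g}$, called its \emph{Betti map}. The height $\nu^*\theta$ is
represented by a closed semipositive real analytic $(1,1)$-form $\omega_\nu$ on
$S$ whose kernel at each point is the kernel of $db_\nu$;
see~\cite[\S2]{CGHX}. The rank of the Betti map was studied by Andr\'e, Corvaja
and Zannier~\cite{ACZ}. We use the following special case of Gao's criterion.

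\begin{theorem}[Gao {\cite[Theorem~1.1]{Gao}}]\label{thm:gao}
Suppose that $\X$ is induced by a morphism $S\to\Ag$ and that its geometric
generic fiber is simple. Let $\nu$ be a non-torsion section, and let $d_\nu$ be
the dimension of the image of $\nu(S)$ in the universal abelian variety. Then
the maximal real rank of $db_\nu$ is $2\min(d_\nu,g)$.
\end{theorem}

If the image of $S$ in $\Ag$ has dimension $d$, then $d_\nu\geq d$. By real
analyticity, the Hermitian form $\omega_\nu$ then has rank at least
$\min(d,g)$ on a dense open subset of $S(\C)$.

\section{Quadratic relations in families}

Throughout this section $A$ is a simple principally polarized complex abelian
variety of dimension $g$, and $Z$ is as in the introduction. We suppose that
$D_1,\dots,D_r\in\Pic^0(A)$ satisfy
\begin{equation}\label{eq:relation}
 Q(D_1,\dots,D_r)=0\ \ \text{in }\CH^2(A)_\Q,
\end{equation}
where $Q$ is a quadratic form with rational coefficients.

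\subsection{The relation on the total space}
Choose a subfield $K\subset\C$, finitely generated over $\Qb$, over which $A$,
its polarization, its level structure, its endomorphisms and the $D_i$ are
defined. The kernel of $\CH^2(A_K)\to\CH^2(A)$ is torsion
\cite[Appendix to Lecture~1]{BlochLect}, so~\eqref{eq:relation} holds over $K$.

Let $B$ be a smooth projective variety over $\Qb$ with function field $K$,
chosen so that the moduli map is a morphism $f\colon B\to Z$. It is surjective.
Put $B^0=f^{-1}(\Ag)$, and let $\pi\colon\X\to B^0$ be the induced abelian
scheme. The endomorphisms of $A$ extend to $\X$, so $N=\NS(A)_\Q$. The points
of $A(K)$ corresponding to the $D_i$ extend to sections $\nu_i$ of $\X$,
because $B^0$ is smooth \cite[\S8.4, Corollary~6]{BLR}. We write $D_i$ also for
$D(\nu_i)$.

From now on we extend scalars from $\Qb$ to $\C$. The geometric generic fiber
of $\X$ is simple. The variety $A$ is the fiber over the complex point of $B^0$
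given by $K\subset\C$, and we take it as the fixed fiber of
Subsection~\ref{subsec:div}. Let $u_1,\dots,u_\rho$ be a basis of $N$.

\begin{proposition}\label{prop:error}
There is a closed subset $\Sigma\subset Z$ of codimension at least $\sigma(A)$,
containing $Z\setminus\Ag$, with the following property. On
$U=f^{-1}(Z\setminus\Sigma)$ there are classes $c_\alpha\in\Pic(U)_\Q$ such
that
\begin{equation}\label{eq:error}
 Q(D_1,\dots,D_r)=\sum_{\alpha=1}^{\rho}\theta_{u_\alpha}\cdot\pi^*c_\alpha
 \ \ \text{in }\CH^2(\X_U)_\Q.
\end{equation}
\end{proposition}

\begin{proof}
The left side vanishes on the generic fiber. By the localization sequence
\cite[Proposition~1.8]{Fulton}, it is represented on $\X$ by a cycle supported
over finitely many prime divisors $\Delta_j$ of $B$. Let $\Sigma$ be the union
of $Z\setminus\Ag$ and of those closed sets $f(\Delta_j)$ that are contained in
$Z^{\mathrm{exc}}$. Then $\Sigma\subset Z^{\mathrm{exc}}$, which gives the bound
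on its codimension.

Let $\Delta_j$ be one of the divisors that meet $U$. Then
$f(\Delta_j)\not\subset Z^{\mathrm{exc}}$, so $\Delta_j\cap U$ contains a point
whose fiber has Picard number at most $\rho(A)$. Let
$\widetilde\Delta_j\to\Delta_j\cap U$ be a resolution. Denote by $\X_j$ the
pullback of $\X$ to $\widetilde\Delta_j$, and by $i_j\colon\X_j\to\X_U$ the
natural proper map. Applying~\eqref{eq:inj} to both $\X$ and $\X_j$ at the
point just found, we see that the restrictions of the $\theta_{u_\alpha}$ form
a basis of $P_2(\X_j)$.

Pushforward by a proper surjection is surjective on rational Chow groups.
Hence there are classes $\xi_j\in\Pic(\X_j)_\Q$ with
\[
 Q(D_1,\dots,D_r)=\sum_j(i_j)_*\xi_j\ \ \text{in }\CH^2(\X_U)_\Q.
\]
The flat pullback $[2]^*$ commutes with $(i_j)_*$
\cite[Proposition~1.7]{Fulton}, and it multiplies the left side by $4$. We may
therefore replace each $\xi_j$ by its component in $P_2(\X_j)$
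in~\eqref{eq:pic}. Write this component as
$\sum_\alpha m_{j\alpha}\,i_j^*\theta_{u_\alpha}$. The projection formula
gives~\eqref{eq:error} with $c_\alpha=\sum_jm_{j\alpha}[\Delta_j\cap U]$.
\end{proof}

\subsection{Complete subvarieties of the base}
The open set $U$ is large enough to contain complete subvarieties on which the
heights are positive.

\begin{lemma}\label{lem:T}
Let $1\leq m\leq\min(g,\sigma(A)-1)$. There is a projective subvariety
$T\subset U$ of dimension $m$ such that
\[
 \int_Th_{i_1i_1}\cdots h_{i_mi_m}>0
\]
whenever $\nu_{i_1},\dots,\nu_{i_m}$ are non-torsion. The indices need not be
distinct.
\end{lemma}

\begin{proof}
Put $d=\dim Z$. Then $d\geq\sigma(A)-1\geq m$. By Theorem~\ref{thm:gao} we can
choose $b\in U$ such that $\omega_{\nu_i}$ has rank at least $m$ at $b$ for
every non-torsion $\nu_i$, the point $z=f(b)$ is smooth on $Z$, and $f$ is
smooth at $b$. On a general $m$-dimensional subspace $W\subset T_bB$, these
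forms are positive definite and $df$ is injective.

Embed $Z$ in a projective space. The hypersurfaces of large degree that pass
through $z$ and are tangent to $df(W)$ form a linear system with no base point
on $\Sigma$. Let $Z'$ be the intersection of $Z$ with $d-m$ general members.
Since $\Sigma$ has codimension greater than $m$, it is disjoint from $Z'$.
Thus $f^{-1}(Z')$ is projective and contained in $U$. It is smooth at $b$, and
its tangent space contains $W$. Cut it by $\dim B-d$ hypersurfaces of $B$
through $b$, meeting it transversally at $b$, so that the tangent space becomes
$W$. Let $T$ be the component through $b$.

The form $\omega_{\nu_{i_1}}\wedge\dots\wedge\omega_{\nu_{i_m}}$ is nonnegative
on the smooth locus of $T$ and positive near $b$. Its integral is therefore
positive.
\end{proof}

\subsection{Definite relations}
Assume now that $Q=\sum a_iD_i^2$ with all $a_i>0$. Using the classes of
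Proposition~\ref{prop:error}, form the matrix
\[
 C=\sum_\alpha c_\alpha u_\alpha\in H^2(U;\R)\otimes N_\R.
\]
For $v\in\Lie(A)$ put $\gamma_v=-\langle Cv,v\rangle\in H^2(U;\R)$. The trace
form is positive definite on $N_\R$, so there is a unique $w_v\in N_\R$ such
that
\[
 \tr(w_vu)=\langle uv,v\rangle\qquad\text{for all }u\in N_\R.
\]

\begin{lemma}\label{lem:gamma}
We have $\gamma_v=2\sum_ia_i\,\nu_i^*\theta_{w_v}$. The element $w_v$ is
positive semidefinite, and it is positive definite if $v$ is a nonzero vector
of the period lattice of $A$.
\end{lemma}

\begin{proof}
Let $u\in N$ be positive definite. Multiply~\eqref{eq:error} by
$\exp(\theta_u)$ and apply $\pi_*$. The coefficient of $x^2$ in
Lemma~\ref{lem:gauss}(1) computes the left side, and the derivative
of~\eqref{eq:det} computes the right side. We obtain
\[
 -2\det u\cdot\sum_ia_i\,\nu_i^*\theta_{u^{-1}}=\det u\cdot\tr(u^{-1}C).
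\]
The elements $u^{-1}$ span $N_\R$. Hence
$-\tr(wC)=2\sum a_i\nu_i^*\theta_w$ for every $w\in N_\R$. Taking $w=w_v$ gives
the formula for $\gamma_v$.

Let $p\in N_\R$ be the spectral projector of $w_v$ for an eigenvalue
$\lambda$. Then
\[
 \lambda\tr p=\tr(w_vp)=\langle pv,v\rangle=\|pv\|^2,
\]
so $\lambda\geq0$. Suppose that $v$ is a nonzero lattice vector. Since $A$ is
simple, $\End(A)_\Q$ is a division algebra, and the map
$\End(A)_\Q\to H_1(A;\Q)$ sending $u$ to $uv$ is injective. It remains
injective after tensoring with $\R$. Therefore $pv\neq0$ and $\lambda>0$.
\end{proof}

The averaging in the next proof is the one that gives the positivity of Segre
forms of Griffiths positive bundles; compare~\cite{Guler}.

\begin{proof}[Proof of Theorem A(1)]
We compute $\pi_*\exp(\theta+tQ)$ in $H^*(U;\C)[t]$ in two ways. Put
$M=\operatorname{diag}(a_1,\dots,a_r)$. By Lemma~\ref{lem:gauss}(2), the result
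is $\det(1+4tMh)^{-1/2}$. On the other hand,~\eqref{eq:det} is a polynomial
identity in the coordinates of $u$. By the projection formula we may substitute
even cohomology classes of $U$ for these coordinates. Using~\eqref{eq:error},
we find that the result is also $\det(1+tC)$. Thus
\begin{equation}\label{eq:key}
 \det(1+tC)^{-2}=\det(1+4tMh).
\end{equation}
The matrix $Mh$ has size $r$, so the coefficient of $t^{r+1}$
in~\eqref{eq:key} is zero.

Let $d\mu$ be the standard complex Gaussian probability measure on $\Lie(A)$.
As formal power series in the entries of $C$, we have
$\det(1+tC)^{-1}=\int\exp(t\gamma_v)\,d\mu(v)$. Squaring and taking the
coefficient of $t^{r+1}$ gives
\begin{equation}\label{eq:zero}
 \iint(\gamma_v+\gamma_{v'})^{r+1}\,d\mu(v)\,d\mu(v')=0
 \ \ \text{in }H^{2r+2}(U;\R).
\end{equation}

Suppose that some $D_i$, say $D_1$, is not torsion. Take $T$ from
Lemma~\ref{lem:T} with $m=r+1$, and consider the polynomial function
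\[
 F(v,v')=\int_T(\gamma_v+\gamma_{v'})^{r+1}.
\]
By Lemmas~\ref{lem:nef} and~\ref{lem:gamma}, every $\gamma_v$ is nef on $T$, so
$F\geq0$. If $v$ is a nonzero lattice vector, then $w_v-\varepsilon$ is
positive definite for some $\varepsilon>0$. It follows that
$\gamma_v-2\varepsilon a_1h_{11}$ is nef on $T$. Since $h_{11}$ is also nef,
\[
 F(v,0)\geq(2\varepsilon a_1)^{r+1}\int_Th_{11}^{r+1}>0.
\]
The average of $F$ is therefore positive, which contradicts~\eqref{eq:zero}.
\end{proof}

\subsection{Products of two divisors}

\begin{proof}[Proof of Theorem A(2)]
Now $N=\Q$, and Proposition~\ref{prop:error} gives $D_1D_2=\theta\cdot\pi^*c$
for some $c\in\Pic(U)_\Q$. Since $\pi_*(\theta^aD_1^{2b})=0$ unless $a+b=g$,
Lemma~\ref{lem:gauss}(2) implies
\[
 \pi_*\exp(\lambda\theta+sD_1^2)=\lambda^g\,(1+4s\lambda^{-1}h_{11})^{-1/2}
\]
for every invertible even class $\lambda$ on $U$. Take $\lambda=1+tc$. The left
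side becomes $\pi_*\exp(\theta+sD_1^2+tD_1D_2)$, which is also computed by
Lemma~\ref{lem:gauss}(2). Raising both expressions to the power $-2$ yields
\[
 1+4sh_{11}+4th_{12}-4t^2(h_{11}h_{22}-h_{12}^2)
 =(1+tc)^{-2g}+4sh_{11}(1+tc)^{-2g-1}.
\]
The coefficients of $st$, $t$ and $t^2$ give
\[
 h_{11}c=0,\qquad 2h_{12}=-gc,\qquad
 -4(h_{11}h_{22}-h_{12}^2)=g(2g+1)c^2.
\]
Multiplying the last equation by $h_{11}$ and using the first two, we get
$h_{11}^2h_{22}=0$ in $H^6(U;\Q)$. If neither $D_1$ nor $D_2$ is torsion, this
contradicts Lemma~\ref{lem:T} with $m=3$.
\end{proof}

\section{Abelian varieties with few moduli}

\subsection{Curves along which the Picard number jumps}
Let $g\geq2$ and put $n=g(g+1)/2$. The locus $\{\rho>1\}\subset\Ag$ has
infinitely many components. Since $\Qb$ is countable, we cannot impose a
genericity condition for each component separately. We use instead a single
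constructible condition on jets, a device that goes back in the study of Hodge
loci to work such as~\cite{Urbanik}.

Locally in the analytic topology, the period map identifies $\Ag(\C)$ with an
open subset of the Lagrangian Grassmannian $\LG(V)$, where $V$ is the first
complex cohomology group of a fiber. Call an idempotent $p\in\End(V)$ a
\emph{splitting} if it is self-adjoint for the symplectic form and
$p\neq0,1$. If $p$ has rank $2a$, the Lagrangians preserved by $p$ form the
smooth subscheme
\[
 L_p=\LG(\operatorname{im}p)\times\LG(\ker p)\subset\LG(V),
\]
of codimension $a(g-a)\geq g-1$. The splittings of rank $2a$ form a manifold of
dimension $4a(g-a)\leq g^2$.

A fiber with $\rho>1$ has a rational Rosati-symmetric endomorphism that is not
a scalar. This endomorphism is diagonalizable, and each of its spectral
projectors is a splitting that preserves the Hodge filtration. Hence the locus
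$\{\rho>1\}$ is locally contained in countably many of the $L_p$. The boundary
of $\Ag^*$ has codimension $g$. In particular, a very general $A$ satisfies
$\sigma(A)\geq g-1$.

Let $J_m$ be the variety of closed immersions
$\Spec\C[t]/(t^{m+1})\to(\Ag)_\C$. The automorphism group $G_m$ of
$\C[t]/(t^{m+1})$ has dimension $m$ and acts freely on $J_m$.

\begin{lemma}\label{lem:jets}
For each $m\geq1$ there is a $G_m$-invariant constructible subset
$R_m\subset J_m$ with
\[
 \dim R_m\leq(n-g+1)(m+1)+g^2,
\]
such that every curve contained in $\{\rho>1\}$ contains the image of an
element of $R_m$.
\end{lemma}

\begin{proof}
Let $R_m$ consist of the jets $\gamma$ for which the de Rham cohomology of the
fiber at $\gamma(0)$ has a splitting whose horizontal extension along $\gamma$
preserves the Hodge filtration. The Gauss--Manin connection and the Hodge
filtration are algebraic, so the pairs $(\gamma,p)$ with this property form an
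algebraic variety. By Chevalley's theorem $R_m$ is constructible, and it is
clearly invariant under $G_m$.

In a period chart, $R_m$ is the union over all splittings $p$ of the sets of
immersed $m$-jets in $L_p$. Each of these sets has dimension at most
$(n-g+1)(m+1)$, and $p$ varies in finitely many manifolds of dimension at most
$g^2$. This gives the bound.

Finally, take a small disc in the smooth locus of a curve contained in
$\{\rho>1\}$. It is covered by countably many of the $L_p$, so it lies in one
of them. Its $m$-jets belong to $R_m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $m=g^2+1$ and embed $\Ag^*$ in a projective space over $\Qb$. Let $P$ be
the affine space of $(n-e)$-tuples of forms of degree $m$. For $F\in P(\C)$,
let $Z_F\subset\Ag^*$ be the zero scheme of $F$. Consider the constructible set
\[
 I=\{(\gamma,F)\in R_m\times P:\gamma\text{ factors through }Z_F\}.
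\]
A subscheme of length $m+1$ imposes independent conditions on forms of degree
$m$. Since $e\leq g-1$, Lemma~\ref{lem:jets} gives
\[
 \dim I\leq\dim P+(e-g+1)(m+1)+g^2\leq\dim P+g^2.
\]
Every nonempty fiber of $I\to P$ is a union of free $G_m$-orbits, so it has
dimension at least $m>g^2$. Thus the image of $I$ is not Zariski dense in $P$.

For general $F$, the scheme $Z_F$ is irreducible of dimension $e$ by Bertini's
theorem. It also misses the boundary of $\Ag^*$, because $e<g$. The set
$P(\Qb)$ is Zariski dense in $P_\C$, so we can choose $F\in P(\Qb)$ with these
properties and outside the image of $I$. Put $Z=(Z_F)_{\mathrm{red}}$. By
Lemma~\ref{lem:jets}, no curve of $Z_\C$ lies in $\{\rho>1\}$.

Let $A$ correspond to a complex point of $Z$ that is generic over $\Qb$. It has
$e$ moduli. If $\rho(A)>1$, then specialization gives $\rho>1$ at every point
of $Z$, which is impossible. Hence $\rho(A)=1$. The exceptional set contains no
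curve, so $\sigma(A)\geq e$.
\end{proof}

\subsection{Consequences and examples}
We first translate Theorem~A into a statement about zero-cycles.

\begin{corollary}\label{cor:orbit}
Let $A$ be a simple principally polarized complex abelian variety with
$\dim A\geq k$ and $\sigma(A)\geq k+1$. If $[x_1]+\dots+[x_k]=k[0]$ in
$\CH_0(A)_\Q$, then all the $x_i$ are torsion.
\end{corollary}

\begin{proof}
Let $E_i\in\Pic^0(A)$ correspond to $x_i$ under the polarization. The Fourier
transform~\cite{Beauville} takes the relation to $\sum\exp(E_i)=k$. Hence
$\sum E_i=0$ and $\sum E_i^2=0$. The span $W$ of the $E_i$ in $\Pic^0(A)_\Q$
has dimension $r\leq k-1$. The tensor $\sum E_i\otimes E_i$ is a positive
definite rational quadratic form on $W^*$. Diagonalizing it, we find a basis
$D_1,\dots,D_r$ of $W$, which we may take in $\Pic^0(A)$, and positive rational
numbers $a_j$ with $\sum a_jD_j^2=0$. Theorem~A(1) forces $r=0$.
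\end{proof}

\begin{proof}[Proof of Corollary C]
An abelian variety of Picard number one is simple. Apply Theorem~B with $e=3$,
$e=4$ and $e=k+1$. The three assertions then follow from Theorem~A(1) with
$r=1$, from Theorem~A(2), and from Corollary~\ref{cor:orbit}, respectively.
\end{proof}

The following example rests on the vanishing of the Faber--Pandharipande cycle
in genus three; see~\cite{GreenGriffiths}. We include the short argument.

\begin{example}\label{ex:bitangent}
Let $\Gamma\subset\mathbb P^2$ be a smooth quartic, with diagonal embedding
$\delta\colon\Gamma\to\Gamma\times\Gamma$. Restrict the class of the diagonal
of $\mathbb P^2\times\mathbb P^2$ to $\Gamma\times\Gamma$. The excess
intersection formula gives $K_\Gamma\times K_\Gamma=4\,\delta_*K_\Gamma$. If a
bitangent cuts out $2p+2q$, this becomes
\[
 (p-q)\times(p-q)=0\ \ \text{in }\CH_0(\Gamma\times\Gamma)_\Q.
\]
Push forward by the difference map to the Jacobian $A$, and put $x=p-q$. We
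obtain $[x]+[-x]=2[0]$. By the Fourier transform, the divisor class $D$
corresponding to $x$ satisfies $D^2=0$.

The triples $(\Gamma,p,q)$ for which $2p+2q$ is a line section form an
irreducible family. The section $x$ vanishes where $p=q$, that is, at the
hyperflexes, and nowhere else. A torsion section that vanishes at one point is
zero, so $x$ is not torsion for a very general triple. Thus~\eqref{eq:V} fails
for a very general abelian threefold, although $\sigma(A)\geq2$.
\end{example}

\begin{remark}\label{rem:inf}
Over a base $S$, the infinitesimal invariant of $D^2$ used
in~\cite{VoisinPirola} lies in the cokernel of
$\Omega^1_S\otimes H^{1,1}\to\Omega^2_S\otimes H^{0,2}$. Suppose that
$\dim S=3$, and identify a basis of a tangent space with symmetric matrices
$q_1,q_2,q_3$ of size $g$. The dual of the cokernel consists of the systems of
skew matrices $\eta_{ij}=-\eta_{ji}$ of size $g$ with $\sum_j\eta_{ij}q_j=0$
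for each $i$.

Take the $q_j$ diagonal, with diagonal entries forming pairwise independent
vectors $q(1),\dots,q(g)\in\C^3$. For $a\neq b$, the $(a,b)$ entries of the
$\eta_{ij}$ form a skew matrix of size three that kills both $q(a)$ and
$q(b)$. It is therefore zero. So the cokernel vanishes for these $q_j$, and
hence for a general three-dimensional tangent space.
\end{remark}

\section{Final remarks}

Corollary~C shows that three moduli suffice for~\eqref{eq:V} in every
dimension $g\geq4$, and the Bloch--Beilinson conjectures predict that zero
moduli never do. Our argument does not close this gap.

\begin{question}
For $g\geq4$, is there an abelian variety of dimension $g$ and Picard number
one, with one or two moduli, that satisfies~\eqref{eq:V}?
\end{question}

For two moduli, Theorem~A would apply to any complete surface in $\Ag$, defined
over $\Qb$, all of whose points have Picard number one. The method of
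Section~4 excludes curves in $\{\rho>1\}$ but gives no control over isolated
points. Such points matter, because a section may become regular only after
divisors have been extracted above them, and these divisors can support the
error term in Proposition~\ref{prop:error}.

The method is also confined to quadratic relations. For a relation of degree
$k$, the error term comes from cycles of codimension $k-1$ on abelian schemes
over divisors of the base. When $k=2$ these are controlled by N\'eron--Severi
groups. For $k\geq3$ we know no comparable description, and we obtain nothing
here about the equation $D^k=0$.

\end{document}
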